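# How much precision can intermediate outcomes add to a doubly robust analysis of a randomized trial?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Outcomes measured before the final visit of a trial carry information about missing final outcomes. Wang and Du showed that an enlarged mixed model, IMMRM, uses this information without harm when data are missing completely at random. They asked whether a precision guarantee can coexist with double robustness under missingness at random. We determine what estimators with uniformly valid Wald intervals can achieve. For dropout at random, we construct one doubly robust estimator that has the smallest possible asymptotic variance whichever set of working models is correct. It is never less precise than the best doubly robust analysis of the final outcome alone. The gain has a price. With a continuous covariate, no estimator that stays valid whenever the analysis of covariance is correctly specified can gain from intermediate outcomes at any distribution satisfying that model. We give the exact gain bought by modeling each additional visit. For general non-monotone missingness at random, we prove that finitely many outcome regressions cannot provide double robustness. For moment models, we characterize the sets of missingness patterns for which this failure occurs.

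*Keywords: double robustness, efficiency bound, non-monotone missingness, repeated outcomes*

## 1 Introduction

In a longitudinal trial, an intermediate outcome is a measurement taken between randomization and the primary endpoint. A participant whose blood glucose is missing at week 52, for instance, may have readings at weeks 26 and 39. Such readings predict the missing value, and semiparametric theory promises that they improve precision (Robins and Rotnitzky, 1995; Kallus and Mao, 2020). Our concern is how much of this promise can be realized by an analysis that must survive model misspecification.

Standard practice is the mixed model for repeated measures (MMRM). Wang and Du (2021) proved that a misspecified MMRM can be less precise than the analysis of covariance (ANCOVA), which ignores intermediate outcomes. Their IMMRM removes this defect under missing completely at random (MCAR), but it can be biased under missing at random (MAR). A natural alternative is targeted minimum loss-based estimation (TMLE; van der Laan and Gruber, 2012). It is doubly robust: it is consistent if either the outcome models or the missingness models are correct. Wang and Du left open whether TMLE can guarantee a gain from intermediate outcomes while keeping this property.

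In this article, we study that question for all estimators with uniformly valid inference, under simple or stratified randomization. An ordinary TMLE has no such guarantee, as Section 2 shows. We prove three results.

First, for dropout at random, there is a best doubly robust estimator (Theorem 1). It attains the smallest possible variance when only the dropout models are correct, when only the outcome models are correct, and when both are. The same holds for every form of visit-by-visit multiple robustness. The desired guarantee follows.

Second, the gain must be paid for with assumptions about the intermediate outcomes. For covariate-dependent missingness with arbitrary patterns, we find and attain the smallest variance as a function of the visits whose means are modeled (Theorem 2). If only the final visit is modeled, and its model is correct, the attainable gain is exactly zero. If all visits are modeled, we obtain an optimality property of IMMRM that does not require normality.

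Third, for general non-monotone MAR, regression-based double robustness is impossible (Theorem 3). Suppose a participant can miss the last visit alone or some earlier visit alone. Then, for any finite list of outcome regressions and a generic missingness mechanism, no estimator is uniformly consistent under both models. This is so even when neither model has unknown parameters.

These results draw on several lines of earlier work. Our estimating functions are of the augmented weighting type (Robins et al., 1994; Bang and Robins, 2005). Visit-by-visit robustness and the pseudo-outcomes we use come from Molina et al. (2017), Rotnitzky et al. (2017) and Luedtke et al. (2017). Choosing an augmentation by its estimated variance follows Rubin and van der Laan (2008). Tan (2010), Tsiatis et al. (2011), Rotnitzky et al. (2012), Gruber and van der Laan (2012), Han (2016) and Li et al. (2026) give precision guarantees relative to specified competitors when the missingness model is correct. Lyu and Liu (2023) use balancing constraints to reduce variance when that model is wrong, at a single time point. Bounds within one sequential moment model go back to Chamberlain (1992). Theorems 1 and 2 instead compare one estimator with all uniformly valid estimators, throughout a union of models.

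For the lower bounds, we build on Robins and Ritov (1997), who showed that uniform performance without smoothness can fall short of semiparametric bounds. Our mixtures are related to those of Robins et al. (2009), Shah and Peters (2020) and Bertanha and Moreira (2020). The existence of doubly robust estimators was studied by Robins and Rotnitzky (2001). Under non-monotone MAR, known doubly robust estimators model the whole outcome distribution (van der Laan and Robins, 2003), while the weighting methods of Sun and Tchetgen Tchetgen (2018) rely on the missingness model. Theorem 3 explains this gap.

Section 2 gives two examples. Section 3 sets out the framework, and Section 4 defines the estimator. Section 5 states the results, and Section 6 discusses their use and limits. All proofs are in the Supplementary Material that follows.

## 2 Motivating examples

Both examples have one arm and two visits. The first visit is always attended, the target is $E[Y_2]$, and $e_1,e_2$ are independent standard normal errors.

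**TMLE can lose precision.** Let $X$ be a fair binary covariate, $Y_1=e_1$ and $Y_2=(1-2X)Y_1+e_2$. The second visit is attended with probability $\lambda(X)$, where $\lambda(0)=0.9$ and $\lambda(1)=0.3$. Consider TMLE with a saturated model for $\lambda(X)$, least squares regression of $Y_2$ on $(1,X,Y_1)$, and a linear fluctuation. The fluctuation covariate is a function of $X$, so targeting changes nothing. The fit converges to $Y_1/2$, and the asymptotic variance is
$$\operatorname{Var}(Y_2)+E[(1/\lambda-1)(Y_2-Y_1/2)^2]=211/36 .$$
Omitting $Y_1$ gives $160/36$. Adjustment raises the variance by 32%.

**A mixed model can lose robustness.** Let $Z$ be a function of the covariates that equals $\pm1$ with equal probability. Let $Y_1=Z+e_1$, $Y_2=e_1+e_2$ and $\lambda=0.8+0.1Z$. The intercept-only model for $Y_2$ is correct, so the complete-case mean is consistent. The intercept-only MMRM adds a regression correction based on $Y_1$. Among completers, $Y_1$ has mean $1/8$ and the regression slope is $64/127$, so this correction creates a bias of $-8/127$. Theorem 2 shows that no cleverer correction escapes this problem when $Z$ can be an unknown function of a continuous covariate.

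## 3 Definitions and assumptions

### 3.1 Data generating distributions

There are $K$ visits, indexed by $[K]=\{1,\dots,K\}$, and arms $0,\dots,J$. A participant has baseline covariates $X$ and assignment $A$, and we put $W=(X,A)$. Under the assigned arm, the outcomes are $Y\in\mathbb R^K$ and the set of attended visits is $M\subseteq[K]$. We observe $O=(W,M,Y_M)$, where $Y_m=(Y_t:t\in m)$. The possible patterns form a fixed set $\mathcal M$ containing the complete pattern $[K]$.

**Assumption 1.**

(a) The covariates, potential outcomes $Y(j)$ and potential patterns $M(j)$ are independent and identically distributed across participants.

(b) (MAR) For $w=(x,j)$, $P\{M(j)=m\mid X=x,Y(j)=y\}=p_m(w,y_m)$.

A *law* $P$ consists of the covariate law $P_X$, the conditional law $Q$ of $Y$ given $W$, and the mechanism $p=(p_m)$. Missingness is *covariate-dependent* if each $p_m$ depends on $w$ only. The estimand is $\Delta=E[Y_K(1)]-E[Y_K(0)]$.

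Theorems 1 and 2 concern *regular* laws, meaning those that satisfy the next assumption for fixed $C,\delta>0$. Here $S$ is the randomization stratum, a function of $X$ with finitely many values.

**Assumption 2.**

(a) $\|X\|,\|Y\|\le C$, and $P(S=s)>\delta$ for every $s$.

(b) The essential infima of $p_m$, for $m\in\mathcal M$, and of $\operatorname{Var}(Y_t\mid W,Y_{[K]\setminus\{t\}})$, for $t\in[K]$, exceed $\delta$.

(c) Each regressor vector $b$ used in Section 4 is a fixed bounded function whose span contains the arm indicators. The smallest eigenvalue of $E[bb^\top]$ exceeds $\delta$.

No smoothness is assumed.

### 3.2 Randomization and honest inference

Treatment is assigned with target proportions $\pi_j>0$, either independently or by permuted blocks of fixed size within strata. Expectations for one participant treat $A$ as independent of $X$, with $P(A=j)=\pi_j$. Define
$$\omega=\frac{I(A=1)}{\pi_1}-\frac{I(A=0)}{\pi_0},\qquad Df=f(X,1)-f(X,0).$$
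Then $E[\omega f(W)]=E[Df]$ and $\Delta=E[\omega Y_K]$.

An estimator $\hat\Delta$ with standard error $\hat\sigma/\sqrt n$ is **honest** on a set of laws $\mathcal P$ if
$$\sup_{P\in\mathcal P}\ \sup_z\left|P\{\sqrt n(\hat\Delta-\Delta(P))/\hat\sigma\le z\}-\Phi(z)\right|\longrightarrow0 .$$
It **has variance** $V$ at $P$ if $\hat\sigma^2\to V$ in probability under $P$. Competing estimators may be arbitrary functions of the data. In particular, they may use machine learning.

## 4 Estimators

A *scenario* is a set of regular laws under which specified working models are correct. The analyst wants honesty on a union of scenarios. For each nonempty collection $I$ of these scenarios, we define candidate estimating functions $U_{I,g}(O;\theta)$. Here $\theta$ collects the working-model coefficients, and $g$ is a tuple of free bounded functions.

### 4.1 Dropout at random

Let $\mathcal M=\{\emptyset,[1],\dots,[K]\}$. Put $R_0=1$, $R_t=I(t\in M)$ and $H_t=(W,Y_1,\dots,Y_t)$. Define
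$$\lambda_t=P(R_t=1\mid R_{t-1}=1,H_{t-1}),\qquad q_t=E[Y_K\mid H_t].$$
Given regressors $b_t=b_t(H_{t-1})$, the working models at visit $t$ are
$$G_t:\ \lambda_t=\lambda_t(\gamma_t):=\operatorname{expit}(\gamma_t^\top b_t),\qquad F_t:\ q_{t-1}=\beta_t^\top b_t .$$
For $N\subseteq[K]$, the scenario $\mathcal P_N$ requires $F_t$ for $t\in N$ and $G_t$ for $t\notin N$. Fix a nonempty collection $\mathfrak S$ of sets $N$. Double robustness corresponds to $\mathfrak S=\{\emptyset,[K]\}$. Taking all subsets gives visit-by-visit robustness.

The residuals of $G_t$ and $F_t$ are
$$e_t^G=R_{t-1}\{R_t-\lambda_t(\gamma_t)\},\qquad e_t^F=R_t(\tilde Y_t-\beta_t^\top b_t),$$
where $\tilde Y_K=Y_K$ and $\tilde Y_{t-1}=\beta_t^\top b_t+e_t^F/\lambda_t(\gamma_t)$. Their conditioning variable is $Z=H_{t-1}$.

For $I\subseteq\mathfrak S$, set $\tilde w_0=\omega$, $\tilde q_K=Y_K$, and
$$\tilde w_t=\begin{cases}g_t(H_{t-1}),&t\in\bigcap_{N\in I}N,\\ \tilde w_{t-1}/\lambda_t(\gamma_t),&\text{otherwise,}\end{cases}\qquad \tilde q_{t-1}=\begin{cases}\beta_t^\top b_t,&t\in\bigcup_{N\in I}N,\\ g'_t(H_{t-1}),&\text{otherwise.}\end{cases}$$
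The candidates are
$$U_{I,g}=D\tilde q_0+\sum_{t=1}^KR_t\tilde w_t(\tilde q_t-\tilde q_{t-1}).\tag{1}$$

### 4.2 Covariate-dependent missingness with arbitrary patterns

Now let $\mathcal M$ be arbitrary and missingness covariate-dependent. Write $\mu=E[Y\mid W]$. Fix regressors $b=b(W)$ and a set $T\subseteq[K]$ of modeled visits, with $K\in T$. There are two scenarios:

- $\mathcal G$: the $p_m$ follow a multinomial logistic model $p_m(W;\gamma)$ with regressors $b$.
- $\mathcal F_T$: $\mu_t=\beta_t^\top b$ for all $t\in T$.

With the usual regressors, $\mathcal F_{\{K\}}$ is the ANCOVA mean model and $\mathcal F_{[K]}$ is the IMMRM mean model. The residuals are $I(M=m)-p_m(W;\gamma)$ for $m\ne[K]$, and $I(t\in M)(Y_t-\beta_t^\top b)$ for $t\in T$. Their conditioning variable is $Z=W$.

Let $B$ have rows $\beta_t^\top$, and let $\mathbf e_K\in\mathbb R^T$ be the unit vector for visit $K$. For $I=\{\mathcal F_T\}$, use
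$$U_{I,g}=D(\beta_K^\top b)+g_M(W)^\top(Y_T-Bb),\tag{2}$$
where $g_m(W)\in\mathbb R^T$ vanishes in coordinates outside $m$. For $I=\{\mathcal G,\mathcal F_T\}$, use (2) with
$$g_{[K]}=\Big\{\omega\mathbf e_K-\sum_{m\ne[K]}p_m(W;\gamma)g_m\Big\}\Big/p_{[K]}(W;\gamma).\tag{3}$$
For $I=\{\mathcal G\}$, use scalar functions and set $U_{I,g}=Dg'+g_M(W,Y_M)$, with
$$g_{[K]}=\Big[\omega\{Y_K-g'(W)\}-\sum_{m\ne[K]}p_m(W;\gamma)g_m\Big]\Big/p_{[K]}(W;\gamma).\tag{4}$$

### 4.3 The proposed estimator

All averages are post-stratified, as in Bugni et al. (2019). For a sample of size $\nu$ with $\nu_s$ participants in stratum $s$, put
$$\mathbb Ef=\sum_s\frac{\nu_s}{\nu}\sum_j\pi_j\bar f_{sj},$$
where $\bar f_{sj}$ is the mean in stratum $s$ and arm $j$. Let $\psi(O;\theta)$ stack the products of each residual with its regressors. The fit $\hat\theta$ solves $\mathbb E\psi=0$.

Enumerate the dyadic cubes in the space of each $Z$ as $C_1,C_2,\dots$. Also enumerate, starting with zero, the tuples $g$ of rational-valued step functions on dyadic cubes. The estimator $\hat\Delta^{\rm opt}$ is computed in three steps.

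1. **Screen the scenarios.** Fit $\theta$ on the first $n_0=\lfloor\sqrt n\rfloor$ participants. Reject a working model with residual $e$ if
$$\sum_i2^{-i}\big\|\mathbb E[e(\hat\theta)I(Z\in C_i)]\big\|>n_0^{-1/4}.$$
Let $I$ be the scenarios that require no rejected model. If there are none, keep all scenarios.
2. **Choose a candidate.** Among the first $\lfloor\log n\rfloor$ tuples, consider those bounded by $\log n$. Choose the one that minimizes the sandwich variance of $\mathbb EU_{I,g}(\hat\theta)$ in the same pilot sample.
3. **Estimate.** Refit $\theta$ on the remaining participants. Report $\hat\Delta^{\rm opt}=\mathbb EU_{I,g}(\hat\theta)$ and its sandwich variance $\hat\sigma^2$, defined in Section A.

Pretesting often destroys honesty. Here, failing to reject a wrong model affects only precision, because each candidate is valid in every scenario that remains.

## 5 Main results

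### 5.1 Asymptotic theory

In the setting of Section 4.1, let $\mathcal P=\bigcup_{N\in\mathfrak S}\mathcal P_N$. For $P\in\mathcal P$, let $N(P)$ be the intersection of all $N\in\mathfrak S$ with $P\in\mathcal P_N$. Put $d_t=q_t-q_{t-1}$ and
$$V^*(P)=\operatorname{Var}(Dq_0)+\inf_w\sum_{t=1}^KE[R_tw_t^2d_t^2].\tag{5}$$
The infimum is over square-integrable weights $w_t(H_{t-1})$ that satisfy, with $w_0=\omega$,
$$\lambda_tw_t=w_{t-1}\quad(t\notin N(P)),\qquad E[(R_tw_t-R_{t-1}w_{t-1})b_t]=0\quad(t\in N(P)).\tag{6}$$

**Theorem 1.** *Under Assumptions 1 and 2, the following hold for every $\mathfrak S$.*

*(a) $\hat\Delta^{\rm opt}$ is honest on $\mathcal P$. At every $P\in\mathcal P$ it has a variance, which is at most $V^*(P)$.*

*(b) Let $P\in\mathcal P$, and suppose each $E[d_t^2\mid H_{t-1}]$ is bounded away from zero. Every estimator that is honest on $\mathcal P$ and has variance $V$ at $P$ satisfies $V\ge V^*(P)$.*

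When $N(P)$ is empty, (6) forces inverse probability weights, and (5) is the classical nonparametric bound. At a visit in $N(P)$, the weights need only balance the regressors.

In the setting of Section 4.2, put $r=(Y-\mu)_T$. Consider two conditions on a square-integrable function $\rho(O)$:

- **(i)** $E[\rho\mid W,Y]=\omega(Y_K-\mu_K)$.
- **(ii)** $\rho=a_M(W)^\top r$, where $a_m$ vanishes in coordinates outside $m$, and $E[(a_M-\omega\mathbf e_K)b^\top]=0$.

Define
$$V_T^*(P)=\operatorname{Var}(D\mu_K)+\inf_\rho E[\rho^2],$$
imposing (i) if $P\in\mathcal G$ and (ii) if $P\in\mathcal F_T$.

Let $\Sigma(W)=\operatorname{Var}(r\mid W)$. Let $V_m(\Sigma)$ be the inverse of the $(m\cap T)$-block of $\Sigma$, padded with zeros. Put $\Omega(W)=\sum_mp_mV_m(\Sigma)$ and $\bar b=E[\omega b]$.

**Theorem 2.** *Under Assumptions 1 and 2, the following hold for every $\mathcal M$ and $T$.*

*(a) $\hat\Delta^{\rm opt}$ is honest on $\mathcal G\cup\mathcal F_T$. At every law $P$ in this union it has a variance, which is at most $V_T^*(P)$.*

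*(b) Let $P\in\mathcal G\cup\mathcal F_T$, and suppose $P_X$ has no atoms. Every estimator that is honest on the union and has variance $V$ at $P$ satisfies $V\ge V_T^*(P)$. If honesty is required on just one scenario containing $P$, the bound holds with only that scenario's condition imposed.*

*(c) On $\mathcal F_T$, the infimum of $E[\rho^2]$ equals*
$$E[\omega^2\,\mathbf e_K^\top\Omega^{-1}\mathbf e_K]\quad\text{under (i) and (ii),}$$
$$(\mathbf e_K\otimes\bar b)^\top E[\Omega\otimes bb^\top]^{-1}(\mathbf e_K\otimes\bar b)\quad\text{under (ii) alone.}$$

One continuous covariate suffices for part (b). The formulas in (c) involve neither the outcomes at unmodeled visits nor any nonlinear dependence between visits. Both can lower the semiparametric bound, but no honest estimator can exploit them on $\mathcal F_T$.

### 5.2 When intermediate outcomes improve precision

We compare analyses with and without intermediate outcomes under covariate-dependent missingness, where both can be valid. Let $\Lambda=P(K\in M\mid W)$ and $\sigma^2=\operatorname{Var}(Y_K\mid W)$. Define
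$$V^{\rm AIPW}=\operatorname{Var}(D\mu_K)+E[\omega^2\sigma^2/\Lambda],$$
$$V^{\rm WLS}=\operatorname{Var}(D\mu_K)+\bar b^\top E[\Lambda bb^\top/\sigma^2]^{-1}\bar b .$$
These are the classical efficiency bounds for a trial that records only the final outcome. The first leaves $\mu_K$ unrestricted and corresponds to augmented inverse probability weighting. The second assumes that $\mu_K$ is linear and corresponds to weighted least squares.

**Corollary 1.** *In Theorem 1, take $\mathfrak S=\{\emptyset,[K]\}$ and $b=b_1$. Let $P\in\mathcal P$ have covariate-dependent dropout. If all dropout models are correct, the variance of $\hat\Delta^{\rm opt}$ is at most*
$$V^{\rm AIPW}-\sum_{t<K}E\big[\omega^2(\Lambda^{-1}-\Lambda_t^{-1})d_t^2\big]\le V^{\rm AIPW},\qquad \Lambda_t=\lambda_1\cdots\lambda_t .$$
*Otherwise, it is at most $V^{\rm WLS}$.*

Double robustness and a precision guarantee are therefore compatible, whichever set of models is correct. However, the outcome models in Corollary 1 involve the intermediate outcomes. The next result shows that some such additional assumption is necessary.

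**Corollary 2.** *Let $P\in\mathcal F_{\{K\}}$, with $P_X$ non-atomic. An estimator that is honest on $\mathcal F_{\{K\}}$ cannot have variance below $V^{\rm WLS}$ at $P$. If it is also honest on $\mathcal G$ and $P\in\mathcal G$, it cannot have variance below $V^{\rm AIPW}$.*

For constant $\sigma^2$, $V^{\rm WLS}$ is the variance of ANCOVA. So no estimator as robust as ANCOVA can improve on it where its model holds. This is true even under MCAR, and however predictive the intermediate outcomes are.

**Corollary 3.** *Take $T=[K]$, and let $b$ consist of the products of the arm indicators with $(1,X)$. At every regular MCAR law, $V_T^*$ is at most the asymptotic variance of IMMRM. Equality holds if all means are linear in $b$ and $\operatorname{Var}(Y\mid W)$ depends only on the arm.*

### 5.3 Non-monotone missingness at random

We now allow general MAR and drop Assumption 2. Fix a non-atomic $P_X$. Let $\mathfrak M$ be the set of MAR mechanisms on $\mathcal M$ with $\operatorname{ess\,inf}p_m>0$ for all $m$ and $\operatorname{ess\,inf}p_{[K]}>1/2$. Give $\mathfrak M$ the supremum norm.

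Fix a working outcome law $Q$ and a working mechanism $p\in\mathfrak M$. Fix also a finite list $f$ of integrable functions of $(W,Y)$ that includes $Y_K$. Consider laws whose mechanism lies in $\mathfrak M$ and whose outcome law has density between $1/2$ and $2$ relative to $Q$. Among them, define two scenarios:

- $\mathcal G(p)$: the mechanism is exactly $p$.
- $\mathcal F(Q,f)$: for every proper subset $l\subset[K]$, the regression $E[f\mid W,Y_l]$ is exactly as under $Q$.

Say that *double robustness fails* if there is $\eta>0$ such that, for every $n$ and every estimator,
$$\sup_{P\in\mathcal G(p)\cup\mathcal F(Q,f)}P\{|\hat\Delta-\Delta(P)|\ge\eta\}\ge1/2 .$$
Call $\mathcal M$ *essentially monotone* if every pattern that misses visit $K$ contains, or is contained in, each other pattern.

**Theorem 3.**

*(a) Suppose $\mathcal M$ contains incomplete patterns $m,m'$ with $K\notin m$ and $m\cup m'=[K]$. Suppose $Q$ has conditional Lebesgue densities bounded below by a positive constant on a common cube. Then, for every finite list $f$, double robustness fails for all $p$ in an open dense subset of $\mathfrak M$.*

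*(b) Let $\mathcal M$ be arbitrary, and let $f$ list the monomials in $Y$ of degree at most $k$, for any $k\ge1$. If $\mathcal M$ is essentially monotone, then for every $Q$ with bounded outcomes and every $p\in\mathfrak M$, some estimator is uniformly $\sqrt n$-consistent on $\mathcal G(p)\cup\mathcal F(Q,f)$. Otherwise, there is a $Q$ with bounded outcomes for which double robustness fails for all $p$ in an open dense subset of $\mathfrak M$.*

Part (a) covers every Gaussian IMMRM law with bounded covariates. Adding unknown parameters only enlarges the two scenarios, so the failure persists for fitted models. It rules out a uniformly consistent, regression-based extension of longitudinal TMLE to general MAR.

## 6 Discussion

The appropriate robust analysis depends on how data go missing. Under dropout, sequential regressions support an optimal doubly robust estimator. Under covariate-dependent missingness, Theorem 2(c) measures the value of modeling each visit, which can inform an analysis plan. With both dropout and intermittent missingness, finitely many regressions are generally not enough. One remedy is to model the whole outcome distribution. Another is to assume that attendance depends only on the observed past, in the spirit of Robins and Gill (1997). Discarding data after the first missed visit then gives the setting of Theorem 1. The best use of those discarded data remains open.

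Our results have several limits. The proposed estimator is an augmented weighting estimator and is not in substitution form. Its pilot size and candidate list were chosen for the proof, and we have not studied its finite-sample performance. Its coverage is uniform, but its variance converges to the bound pointwise. We give no guarantee when every scenario is false. Finally, the negative results in Theorems 2 and 3 use the absence of smoothness bounds, and they are not claimed for purely discrete covariates.

---

# Supplementary Material

## A Notation and variance estimator

Write $E_mf=E[f\mid W,Y_m]$. For bounded $u$ with $E[u\mid W]=0$, let $(1+\epsilon u)Q$ be the outcome law with density $1+\epsilon u$ relative to $Q$. Under MAR, this change multiplies the observed-data density by $1+\epsilon E_Mu$. The lower bounds in Assumption 2 are strict. Hence uniformly small multiplicative changes to $P_X$, $Q$ and $p$ preserve regularity.

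Let $\theta_P$ solve $E\psi=0$, and put $\xi=-(E\,\partial_\theta\psi)^{-1}\psi$. The influence function of a candidate is
$$\phi_{I,g}=U_{I,g}-EU_{I,g}+(E\,\partial_\theta U_{I,g})^\top\xi,$$
with every term evaluated at $\theta_P$. For any function $f$, define
$$v(f)=E\operatorname{Var}(f\mid S,A)+\operatorname{Var}E[f\mid S]\le\operatorname{Var}(f).$$
The sandwich variance is the plug-in estimate of $v(\phi_{I,g})$, with $\hat\theta$ and the post-stratified empirical distribution replacing $\theta_P$ and $P$. If an estimate is undefined, set $(\hat\Delta,\hat\sigma)=(0,1)$.

## B Lemmas

**Lemma 1.** *Let $P^+$ and $P^-$ share a non-atomic covariate law. Let $\bar P$ be the observed-data law that averages their conditional laws of $(M,Y_M)$ given $W$. There are sets $B_1,B_2,\dots$ with the following property. If $P^{(k)}$ follows $P^+$ for $X\in B_k$ and $P^-$ otherwise, then $P^{(k)}(\mathcal E)\to\bar P(\mathcal E)$ for every event $\mathcal E$ in a trial of any fixed size $n$.*

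*Proof.* A non-atomic law supports independent fair signs $\tau_1(X),\tau_2(X),\dots$. Let $B_k=\{\tau_k=1\}$. The conditional law under $P^{(k)}$ is
$$\tfrac12(P^++P^-)+\tfrac12\tau_k(X)(P^+-P^-).$$
The law of the assignments given the covariates does not depend on $k$. Expanding the product over participants therefore gives
$$P^{(k)}(\mathcal E)=\bar P(\mathcal E)+\sum_{\emptyset\ne L\subseteq[n]}\int h_L\prod_{i\in L}\tau_k(x_i)\,dP_X^n,$$
with bounded $h_L$ that do not depend on $k$. For each $L$, the products form an orthonormal sequence in $k$. Each integral tends to zero by Bessel's inequality. ∎

Call a family of observed-data laws $P_\epsilon$, with targets $\Delta_\epsilon$, a *path* with score $s$ and slope $\dot\Delta$ if, as $\epsilon\downarrow0$,
$$dP_\epsilon/dP=1+\epsilon s+o(\epsilon)\ \text{ uniformly},\qquad\Delta_\epsilon=\Delta+\epsilon\dot\Delta+o(\epsilon).$$
The score must be bounded, and the randomization scheme is held fixed.

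**Lemma 2.** *Suppose an estimator has variance $V$ at $P$ and is honest on each path in some collection. Then there is $\phi(O)$ with $E\phi^2\le V$ and $E[\phi s]=\dot\Delta$ for every path in the collection.*

*Proof.* Take finitely many paths, with scores $s_j$ and slopes $\dot\Delta_j$. Put
$$Z_n=\sqrt n(\hat\Delta-\Delta),\qquad G_{nj}=n^{-1/2}\sum_is_j(O_i).$$
Since $E[s_j\mid W]$ is a mean-zero function of $X$, the summands are martingale differences under either design. The same is true of $dP_\epsilon/dP-1$. Also $n^{-1}\sum_is_js_k(O_i)\to E[s_js_k]$ in probability.

Thus $(G_{nj})$ converges to a centered Gaussian vector $(G_j)$ with these covariances. The log likelihood ratio at $\epsilon=h/\sqrt n$ is $hG_{nj}-h^2Es_j^2/2+o_P(1)$. These alternatives are contiguous, so $\hat\sigma^2\to V$ under them. Honesty then gives $Z_n\rightsquigarrow N(h\dot\Delta_j,V)$ under them, for every $h\ge0$.

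Along a subsequence, $(Z_n,(G_{nj}))$ converges under $P$ to some $(Z,(G_j))$. Le Cam's third lemma (van der Vaart, 1998, Theorem 6.6) says that the limit law under an alternative is obtained by weighting with the limiting likelihood ratio. Hence
$$E[Z\exp(hG_j-h^2Es_j^2/2)]=h\dot\Delta_j .$$
Differentiating at $h=0$ gives $E[ZG_j]=\dot\Delta_j$. By Cauchy–Schwarz,
$$\Big|\sum_jc_j\dot\Delta_j\Big|\le V^{1/2}\Big\|\sum_jc_js_j\Big\|_2 .$$
So the slopes define a linear functional of norm at most $V^{1/2}$ on the span of all the scores. Take $\phi$ to be its Riesz representer. ∎

**Lemma 3.** *In Section 4.1 or 4.2, let $P$ belong to at least one scenario.*

*(1) $\theta_P$ exists, is unique, and is bounded uniformly in $P$. The matrix $E\,\partial_\theta\psi$ at $\theta_P$ has a uniformly bounded inverse.*

*(2) A working model is correct if and only if $E[e(\theta_P)\mid Z]=0$. In that case $\theta_P$ contains its true coefficients.*

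*(3) If $P$ belongs to a scenario in $I$, then $EU_{I,g}(\theta_P)=\Delta$ for every bounded $g$.*

*Proof.* (1) Assumption 2(c) gives
$$E|\gamma^\top b|\ge \frac{E(\gamma^\top b)^2}{\|\gamma\|\sup\|b\|}\ge c\|\gamma\|.$$
Every pattern has conditional probability above $\delta$, so each expected logistic log likelihood is at most $-c'\|\gamma\|$. Its value at zero is bounded below, and it is uniformly strongly concave on bounded sets. Its maximizer is therefore unique and uniformly bounded. The remaining equations are successive least squares equations with bounded responses and Gram matrices at least $\delta^2$ times the identity. The Jacobian is block triangular, which proves (1).

(2) This is immediate for the logistic models and for Section 4.2. For $F_t$, we show by backward induction that $E[\tilde Y_t\mid H_t,R_t=1]=q_t$. This holds at $t=K$. If it holds at $t$, MAR gives
$$E[e_t^F\mid H_{t-1},R_{t-1}=1]=\lambda_t(q_{t-1}-\beta_t^\top b_t).$$
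This proves (2) for $F_t$. It also gives
$$E[\tilde Y_{t-1}\mid H_{t-1},R_{t-1}=1]-q_{t-1}=\{\lambda_t/\lambda_t(\gamma_t)-1\}(q_{t-1}-\beta_t^\top b_t).$$
The right side is zero because $G_t$ or $F_t$ is correct.

(3) MAR gives $E[R_t\tilde w_td_t]=0$. Summation by parts in (1) then yields, for every $\theta$,
$$EU_{I,g}-\Delta=\sum_tE[(R_{t-1}\tilde w_{t-1}-R_t\tilde w_t)(\tilde q_{t-1}-q_{t-1})].\tag{7}$$
Let $P\in\mathcal P_N$ with $N\in I$, and set $\theta=\theta_P$. For $t\in N$, the second factor is zero. For $t\notin N$, the first factor has mean zero given $H_{t-1}$.

In Section 4.2, the residual term of (2) has mean zero under $\mathcal F_T$. Under $\mathcal G$, definitions (3) and (4) give $E[U\mid W,Y]=Dh+\omega(Y_K-h)$, with $h=\beta_K^\top b$ or $h=g'$. This has expectation $\Delta$. ∎

**Lemma 4.** *The estimator $\hat\Delta^{\rm opt}$ is honest on the union of the scenarios. Let $I(P)$ be the collection of scenarios containing $P$. The estimator has a variance at $P$, and this variance is at most $\inf_g\operatorname{Var}(\phi_{I(P),g})$, where $g$ ranges over all bounded tuples.*

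*Proof.* Stochastic orders below are uniform over the union.

*Averages.* For $|f|\le L$,
$$(\mathbb E-E)f=\sum_{s,j}\frac{\nu_s\pi_j}{\nu}\{\bar f_{sj}-E[f\mid s,j]\}+\sum_s\Big\{\frac{\nu_s}{\nu}-P(S=s)\Big\}E[f\mid s].$$
Under either design, cell $(s,j)$ has size $\nu P(S=s)\pi_j+O_p(\sqrt\nu)$. On the event that each cell has at least half its nominal size, $(\mathbb E-E)f$ has second moment $O(L^2/\nu)$.

Given the strata and assignments, the first sum consists of independent centered terms. Its variance, multiplied by $\nu$, is $E\operatorname{Var}(f\mid S,A)+O_p(L^2/\sqrt\nu)$. The second sum is a centered i.i.d. average determined by the strata. Apply Lyapunov's bound to the conditional characteristic function of the first sum, and then to the second. This gives
$$\sqrt\nu(\mathbb E-E)f/v(f)^{1/2}\rightsquigarrow N(0,1)\tag{8}$$
uniformly, provided $v(f)\ge\delta$ and $L$ is at most a fixed power of $\log\nu$. The same argument applies to the main sample conditionally on the pilot.

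*Expansion.* Concavity of the logistic likelihoods and Lemma 3(1) give $\hat\theta-\theta_P=O_p(\nu^{-1/2})$. Near $\theta_P$, the function $\psi$ and its first two derivatives are uniformly bounded. For eligible $g$, the corresponding bounds for $U_{I,g}$ are $O(\log^2n)$. Taylor expansion gives
$$\mathbb EU_{I,g}(\hat\theta)-EU_{I,g}(\theta_P)=(\mathbb E-E)\phi_{I,g}+O_p(\log^2n/\nu).\tag{9}$$
The same bounds show that the sandwich variance estimates $v(\phi_{I,g})$ with error of order $\nu^{-1/2}$ times a power of $\log n$. By a union bound, this holds for all eligible $g$ at once.

*Screening.* Each test statistic is within $O_p(n_0^{-1/2})$ of
$$\sum_i2^{-i}\big\|E[e(\theta_P)I(Z\in C_i)]\big\|.$$
By Lemma 3(2), this quantity is zero exactly when the model is correct. Hence $I\supseteq I(P)$ with probability tending to one uniformly. At each fixed $P$, $I=I(P)$ with probability tending to one.

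*Variance floor.* Suppose $P$ belongs to a scenario in $I$. Let
$$u=I(A=1)\,\frac{Y_K-E_{[K-1]}Y_K}{\operatorname{Var}(Y_K\mid W,Y_{[K-1]})}.$$
The law $(1+\epsilon u)Q$ leaves the distribution of the earlier outcomes unchanged. It adds $\epsilon I(A=1)$ to each regression of $Y_K$ on $W$ and earlier outcomes. It therefore stays in the scenario and has target $\Delta+\epsilon$. Differentiating the identity in Lemma 3(3) gives $E[\phi_{I,g}u]=1$. Since $E[u\mid W]=0$ and $Eu^2\le1/\delta$, Cauchy–Schwarz gives $v(\phi_{I,g})\ge\delta$.

*Conclusion.* Condition on the pilot, on the event $I\supseteq I(P)$. Lemma 3(3), (8), (9) and the variance floor prove honesty, since $n_0/n\to0$.

At fixed $P$, every listed tuple eventually becomes eligible. Thus $\hat\sigma^2$ converges to the infimum of $v(\phi_{I(P),g})$ over the list. Every bounded tuple is a limit in probability of uniformly bounded listed tuples, and the corresponding influence functions converge in $L^2$. The bound follows from $v\le\operatorname{Var}$. ∎

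## C Proofs

### C.1 Proof of Theorem 1

(a) We apply Lemma 4. Let $w$ satisfy (6), and take $I=I(P)$. Choose $g'_t=q_{t-1}$, and choose bounded $g_t$ tending to $w_t$ in $L^2$. At $\theta_P$ we then have $\tilde q_t=q_t$ and $\tilde w_t\to w_t$ for every $t$.

By (7), the derivative of $EU_{I,g}$ in each $\gamma_t$ is zero. If $\beta_t$ appears in $U_{I,g}$, the derivative in $\beta_t$ is
$$E[(R_{t-1}\tilde w_{t-1}-R_t\tilde w_t)b_t],$$
which tends to zero by (6). Therefore
$$\phi_{I,g}\to Dq_0-\Delta+\sum_tR_tw_td_t\quad\text{in }L^2 .$$
Under MAR, the terms $R_tw_td_t$ are orthogonal to each other and to all functions of $W$. Taking variances, and then the infimum over $w$, proves (a).

(b) Put $\sigma_t^2=E[d_t^2\mid H_{t-1}]$. Fix $N\in\mathfrak S$ with $P\in\mathcal P_N$. Take bounded functions $f_t(H_t)$, with $f_K=0$, such that $f_{t-1}$ is linear in $b_t$ whenever $t\in N$. Multiply the conditional law of $Y_t$ given $H_{t-1}$ by $1+k_{t,\epsilon}d_t$, where
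$$k_{t,\epsilon}=\frac{\epsilon\{f_{t-1}-E[f_t\mid H_{t-1}]\}}{\sigma_t^2+\epsilon E[f_td_t\mid H_{t-1}]} .$$
Direct calculation gives
$$E[(q_t+\epsilon f_t)(1+k_{t,\epsilon}d_t)\mid H_{t-1}]=q_{t-1}+\epsilon f_{t-1}.$$
By backward induction, the new regressions are exactly $q_t+\epsilon f_t$. With the mechanism unchanged, this is a path in $\mathcal P_N$. Its slope is $E[\omega f_0]$, and its score is
$$\sum_tR_td_t\{f_{t-1}-E[f_t\mid H_{t-1}]\}/\sigma_t^2 .$$

Apply Lemma 2 to all these paths, for all such $N$, together with the bounded tilts of $P_X$. The tilts of $P_X$ show that $E[\phi\mid X]-Dq_0$ is constant. Let $R_tw_td_t$ be the projection of $\phi$ on the functions $R_tk(H_{t-1})d_t$. Each $w_t$ is square-integrable, because $\sigma_t^2$ and $P(R_t=1\mid H_{t-1})$ are bounded below. By orthogonality,
$$V\ge E\phi^2\ge\operatorname{Var}(Dq_0)+\sum_tE[R_tw_t^2d_t^2].$$

The identity $E[\phi s]=\dot\Delta$ reads $\sum_tE[R_tw_t(f_{t-1}-f_t)]=E[\omega f_0]$. Equivalently,
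$$\sum_tE[(R_tw_t-R_{t-1}w_{t-1})f_{t-1}]=0 .$$
Take only $f_{t-1}$ to be nonzero. It may always be any linear function of $b_t$. If $t\notin N(P)$, some admissible $N$ omits $t$, and then $f_{t-1}$ may be any bounded function. Thus $w$ satisfies (6), and $V\ge V^*(P)$. ∎

### C.2 Proof of Theorem 2

Assumption 2(b) gives $a^\top\Sigma a\ge\delta\max_ta_t^2$. Hence $\Sigma$, $\Omega$ and their inverses are bounded.

(c) For $\rho=a_M^\top r$, condition (i) is equivalent to $\sum_mp_ma_m=\omega\mathbf e_K$. Consider $a_m^*=V_m(\Sigma)\ell(W)$. Under both conditions, take $\ell=\omega\Omega^{-1}\mathbf e_K$. Under (ii) alone, take $\ell=\Gamma b$, where $\Gamma$ solves $E[\Omega\Gamma bb^\top]=\mathbf e_K\bar b^\top$.

In each case $a^*$ is bounded and feasible. Every feasible $a$ satisfies
$$E[a_M^\top\Sigma a_M^*]=E[a_M^\top\ell]=E[\omega\mathbf e_K^\top\ell].$$
So $(a_M-a_M^*)^\top r$ is orthogonal to $a_M^{*\top}r$, and $a^*$ is optimal. Evaluating $E[\omega\mathbf e_K^\top\ell]$ gives the two formulas.

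(a) We apply Lemma 4 in three cases.

If $P\in\mathcal G\cap\mathcal F_T$, take $g_m=a_m^*$ for $m\ne[K]$. Then (3) equals $a^*_{[K]}$ at the true $\gamma$. We have $EU(\theta)=\Delta$ whenever either $\gamma$ or $B$ has its true value, so the gradient of $EU$ at $\theta_P$ is zero.

If $P\in\mathcal F_T\setminus\mathcal G$, take $g=a^*$. The gradient in $B$ is $E[(\omega\mathbf e_K-a_M^*)b^\top]=0$, and $U$ does not involve $\gamma$. In both cases so far, $\phi_{I,g}=D\mu_K-\Delta+a_M^{*\top}r$.

If $P\in\mathcal G\setminus\mathcal F_T$, let $\rho=\rho_M(W,Y_M)$ satisfy (i). Subtracting $E[\rho\mid W,M]$ preserves (i) and cannot increase $E\rho^2$. We may therefore assume $E[\rho_m\mid W]=0$ for all $m$. Take $g'=\mu_K$. For $m\ne[K]$, take bounded $g_m\to\rho_m$ in $L^2$ with $E[g_m\mid W]=0$. Then $EU=\Delta$ for every $\gamma$, so the gradient vanishes. By (i) and (4), $\phi_{I,g}\to D\mu_K-\Delta+\rho$. This proves (a).

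(b) Apply Lemma 2 to the paths described below, using the scenarios that contain $P$ and on which the estimator is honest. Bounded tilts of $P_X$ show that $E[\phi\mid X]-D\mu_K$ is constant. Write $\rho=\phi-E[\phi\mid W]=\rho_M(W,Y_M)$. Then
$$V\ge\operatorname{Var}(D\mu_K)+E\rho^2 .$$
It remains to derive (i) from $\mathcal G$ and (ii) from $\mathcal F_T$.

In $\mathcal G$, the path $(1+\epsilon u)Q$ is available for every bounded $u$ with $E[u\mid W]=0$. It gives $E[\rho u]=E[\omega Y_Ku]$, which is (i).

In $\mathcal F_T$, we proceed in three steps.

*Step 1.* Replace $p_m$ by $p_m+\epsilon c_m(W)$, with bounded $c_m$ summing to zero. The slope is zero, so $E[\sum_mc_m\rho_m]=0$. Thus $E[\rho_m\mid W]$ does not depend on $m$. Since $E[\rho\mid W]=0$, it is zero.

*Step 2.* Let $u$ be bounded, with $E[u\mid W]=0$ and $E[ur\mid W]=0$. The path $(1+\epsilon u)Q$ leaves $\mu_T$ unchanged, so
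$$E\Big[\sum_lp_l\rho_lu\Big]=0.\tag{10}$$
Fix $m\in\mathcal M$ and put $c_l=I(l=m)-p_l$. Let $P^\pm$ have outcome law $(1\pm\sqrt\epsilon u)Q$ and mechanism $p_l\pm\sqrt\epsilon c_l$. For small $\epsilon$, every law $P^{(k)}$ of Lemma 1 lies in $\mathcal F_T$ and has target $\Delta$.

By Lemma 1, the uniform bound that defines honesty also holds at the averaged law $\bar P_\epsilon$, with target $\Delta$, for every $n$. Its observed-data density relative to $P$ is exactly
$$1+\epsilon(c_M/p_M)E_Mu .$$
These averaged laws form a path with slope zero, so $E[\sum_lc_l\rho_lu]=0$. Adding (10) gives
$$E[\rho_mu]=0\quad\text{for each }m .$$

Consider the closed subspace of $L^2$ consisting of the functions $\alpha(W)+a(W)^\top r$. Projection on it preserves boundedness, since $r$ and $\Sigma^{-1}$ are bounded. The admissible $u$ are therefore dense in its orthogonal complement. With Step 1, this gives $\rho_m=a_m(W)^\top r$. For $t\in T\setminus m$,
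$$0=\operatorname{Var}(\rho_m\mid W,Y_{[K]\setminus\{t\}})\ge\delta a_{mt}^2,$$
so $a_m$ vanishes outside $m$.

*Step 3.* For any matrix $\Gamma$, tilt $Q$ by $u=(\Gamma b)^\top\Sigma^{-1}r$. This adds $\epsilon\Gamma b$ to $\mu_T$ and stays in $\mathcal F_T$. Hence $E[a_M^\top\Gamma b]=E[\omega\mathbf e_K^\top\Gamma b]$ for all $\Gamma$. This completes (ii). ∎

### C.3 Proofs of the corollaries

*Corollary 1.* For a function $w(W)$, put $w_t=w\Lambda/\Lambda_t$ for $t\ge1$. Then $\lambda_tw_t=w_{t-1}$ for $t\ge2$. Since $\sum_tE[d_t^2\mid W]=\sigma^2$ and $\Lambda_t\ge\Lambda$,
$$\sum_tE[R_tw_t^2d_t^2]=E[\Lambda w^2\sigma^2]-\sum_{t<K}E[\Lambda^2w^2(\Lambda^{-1}-\Lambda_t^{-1})d_t^2]\le E[\Lambda w^2\sigma^2].$$
If all dropout models are correct, take $w=\omega/\Lambda$. Otherwise $N(P)=[K]$, and we take
$$w=\bar b^\top E[\Lambda bb^\top/\sigma^2]^{-1}b/\sigma^2 .$$
Each choice satisfies (6) at $t=1$. Theorem 1(a) gives the result. ∎

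*Corollary 2.* Apply Theorem 2(b) and (c) with $T=\{K\}$, for which $\Omega=\Lambda/\sigma^2$. ∎

*Corollary 3.* Let $B$ be the population least squares coefficient and $\Sigma_j$ the residual covariance in arm $j$. Put $\Omega_j=\sum_mp_mV_m(\Sigma_j)$. Wang and Du (2021, Theorem 1 and its proof) show that, under MCAR and either design, the asymptotic variance of IMMRM is the variance of
$$\phi=D(\beta_K^\top b)-\Delta+\omega\,\mathbf e_K^\top\Omega_A^{-1}V_M(\Sigma_A)(Y-Bb).$$
Here $E[\phi\mid X]=D\mu_K-\Delta$. The function $\rho=\phi-E[\phi\mid W]$ satisfies (i), and it satisfies (ii) when the means are linear. Regular MCAR laws lie in $\mathcal G$, so $\operatorname{Var}(\phi)\ge V_T^*$. If the means are linear and $\Sigma(W)=\Sigma_A$, then $\rho$ is the minimizer found in the proof of Theorem 2(c), and equality holds. ∎

### C.4 Proof of Theorem 3

We first give a criterion for failure and then verify it in the two cases.

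**A criterion.** Let $m,m'\in\mathcal M$ be incomplete. Suppose there are bounded functions $u(W,Y)$, $a(W,Y_m)$ and $c(W,Y_{m'})$ such that:

1. $E_{m'}u=0$.
2. For small $|\epsilon|$, the law $(1+\epsilon u)Q$ has the same regressions $E_lf$ as $Q$, for every proper subset $l$.
3. $E[\omega\,a\,c\,u\,(Y_K-E_mY_K)]\ne0$.

We show that double robustness then fails on an open dense subset of $\mathfrak M$. Expectations are under $Q$.

For a mechanism with $\operatorname{ess\,inf}p_{[K]}>1/2$, define $\mathcal A_ph=\sum_{l\in\mathcal M}p_lE_lh$. We can write
$$\mathcal A_p=p_{[K]}\Big\{\mathrm{Id}+\sum_{l\ne[K]}(p_l/p_{[K]})E_l\Big\}.$$
The sum has norm below one on $L^\infty$, so $\mathcal A_p$ is invertible there. Put
$$h_p=\mathcal A_p^{-1}(cu),\qquad\kappa(p)=E[\omega Y_Kh_p].$$
Since $p_l$ is a function of $(W,Y_l)$ and $\sum_lp_l=1$, we have $E[\mathcal A_ph\mid W]=E[h\mid W]$. Condition 1 therefore gives $E[h_p\mid W]=0$.

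*The set $\{\kappa\ne0\}$ is open and dense in $\mathfrak M$.* It is open by continuity. For density, consider a mechanism supported on $m$ and $[K]$, with odds $o=p_m/(1-p_m)$. Then $h_p=cu+o\{cu-E_m(cu)\}$, and
$$\kappa(p)=E[\omega Y_Kcu]+E[\omega\,o\,c\,u\,(Y_K-E_mY_K)].$$
For small $\tau>0$, the choices $o=\tau\|a\|_\infty$ and $o=\tau(\|a\|_\infty+a)$ give different values, by condition 3. So one of them defines a mechanism $p^*$ with $\kappa(p^*)\ne0$.

For any $p\in\mathfrak M$, the operator is affine and invertible along the segment $(1-x)p+xp^*$, $0\le x\le1$. Hence $\kappa$ is real analytic along this closed segment and is not identically zero. It is therefore nonzero at arbitrarily small $x>0$, and these mechanisms lie in $\mathfrak M$.

*Failure when $\kappa(p)\ne0$.* Write $h=h_p$ and fix a small $\epsilon>0$. Let $P'\in\mathcal G(p)$ have outcome law $(1+\epsilon h)Q$. Its target is $\Delta+\epsilon\kappa(p)$, where $\Delta$ is the target under $Q$. Relative to the $Q$-law of $Y_l$ given $W$, its observed density on pattern $l$ is $p_l(1+\epsilon E_lh)$.

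Let $P^\pm$ have outcome law $(1\pm\sqrt\epsilon u)Q$ and mechanism
$$p_l^\pm=p_l(1+\epsilon E_lh)\mp\sqrt\epsilon\,c\,I(l=m')\qquad(l\ne[K]),$$
$$p_{[K]}^\pm=p_{[K]}-\epsilon\sum_{l\ne[K]}p_lE_lh\pm\sqrt\epsilon\,c .$$
These probabilities sum to one, and each depends only on what its pattern reveals. For small $\epsilon$, both mechanisms lie in $\mathfrak M$. By condition 2, all the laws $P^{(k)}$ of Lemma 1 lie in $\mathcal F(Q,f)$ and have target $\Delta$.

Average the observed densities of $P^+$ and $P^-$. On an incomplete pattern $l$, the average is $p_l(1+\epsilon E_lh)$; for $l=m'$ this uses condition 1. On the complete pattern, it is
$$p_{[K]}-\epsilon\sum_{l\ne[K]}p_lE_lh+\epsilon cu=p_{[K]}(1+\epsilon h),$$
because $\mathcal A_ph=cu$. The averaged law is thus exactly the observed-data law of $P'$.

Put $\eta=\epsilon|\kappa(p)|/2$. The events $\{|\hat\Delta-\Delta|<\eta\}$ and $\{|\hat\Delta-\Delta-\epsilon\kappa(p)|<\eta\}$ are disjoint, so one has $P'$-probability at most $1/2$. If it is the second, the estimator fails at $P'$. If it is the first, Lemma 1 shows that its error probability under $P^{(k)}$ has limit at least $1/2$. This proves the criterion.

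**Part (a).** Let $f$ have $k$ components, and choose an integer $L>K(k+1)$. Divide the cube into $L^K$ congruent subcubes. Fix $w$ and a point of the first subcube. Its translates form a grid of $L^K$ points with $KL^{K-1}$ axis-parallel lines.

We seek values $\zeta(w,y)$ on this grid such that the vector $\zeta\cdot(1,f)$ sums to zero along every line. This is a homogeneous system of $K(k+1)L^{K-1}<L^K$ equations, so it has a nonzero solution. Take the first nonzero column of the orthogonal projection on its solution space, scaled to have maximum absolute entry one. This choice is measurable in $w$ and in the base point. Set $\zeta=0$ outside the cube.

Integrating over one coordinate of the base point gives $\int\zeta\cdot(1,f)\,dy_t=0$ almost everywhere, for each $t$. Let $u$ be $\zeta$ divided by the density of $Q$ on the cube, and zero elsewhere. Then $u$ is bounded. By Fubini's theorem, $E_lu=0$ and $E_l[uf]=0$ for every proper $l$. This gives conditions 1 and 2.

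Since $K\notin m$ and $Q$ has a density, $Y_K\ne E_mY_K$ almost surely. So the integrable function $\omega u(Y_K-E_mY_K)$ is not almost surely zero. Since $m\cup m'=[K]$, intersections of a $(W,Y_m)$-event with a $(W,Y_{m'})$-event form a $\pi$-system generating $\sigma(W,Y)$. The function must have nonzero integral over one such intersection. Taking $a$ and $c$ to be the two indicators gives condition 3.

**Part (b), failure.** Suppose $\mathcal M$ is not essentially monotone. Choose $m,m'\in\mathcal M$ with $K\notin m$, together with $s\in m\setminus m'$ and $t\in m'\setminus m$. For every $w$, let $Q$ have density proportional to $1+y_ty_K/2$ on $[-1,1]^K$. Then $E_mY_K=0$ and $E[Y_tY_K]>0$, whether or not $t=K$.

Take $L>k+2$ and put $\chi(y)=\operatorname{sign}\sin\{(L+1)\arccos y\}$. This function is orthogonal on $[-1,1]$ to all polynomials of degree below $L$. Indeed, after the substitution $y=\cos x$, such a polynomial times $\sin x$ has frequencies at most $L$, whereas the sine series of $\chi$ starts at frequency $L+1$.

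Put $u=\chi(Y_s)\chi(Y_t)$. If $l$ contains both $s$ and $t$, tilting by $u$ leaves the conditional law given $(W,Y_l)$ unchanged. Otherwise, integrating over the omitted coordinate gives $E_lu=0$ and $E_l[uf]=0$. This proves conditions 1 and 2. With $a=\omega\chi(Y_s)$ and $c=Y_t\chi(Y_t)$, the expectation in condition 3 is $E[\omega^2]E[Y_tY_K]>0$.

**Part (b), existence.** Suppose $\mathcal M$ is essentially monotone. If every pattern contains $K$, use $\mathbb E[\omega Y_K]$. Otherwise, the patterns that miss $K$ form a chain $m_1\subset\dots\subset m_L$, and all other patterns contain $m_L\cup\{K\}$. Using the working $Q$ and $p$, put $q_{i-1}=E_{m_i}Y_K$, $q_L=Y_K$, and
$$U=\omega\Big\{q_0+\sum_{i=1}^L\frac{I(M\notin\{m_1,\dots,m_i\})}{1-\sum_{j\le i}p_{m_j}}(q_i-q_{i-1})\Big\}.$$
This is a bounded function of the observed data.

Under $\mathcal G(p)$, each fraction has conditional mean one given $(W,Y)$. The sum telescopes, and $EU=\Delta$. Under $\mathcal F(Q,f)$, the conditional mean of the $i$th fraction is a function of $(W,Y_{m_i})$, and $q_i-q_{i-1}$ has mean zero given these variables. Hence $EU=E[\omega q_0]=\Delta$. The bound on averages in the proof of Lemma 4 shows that $\mathbb EU$ is uniformly $\sqrt n$-consistent. ∎

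## References

Bang, H. and Robins, J. M. (2005). Doubly robust estimation in missing data and causal inference models. *Biometrics* 61, 962–972.

Bertanha, M. and Moreira, M. J. (2020). Impossible inference in econometrics: theory and applications. *Journal of Econometrics* 218, 247–270.

Bugni, F. A., Canay, I. A. and Shaikh, A. M. (2019). Inference under covariate-adaptive randomization with multiple treatments. *Quantitative Economics* 10, 1747–1785.

Chamberlain, G. (1992). Comment: sequential moment restrictions in panel data. *Journal of Business & Economic Statistics* 10, 20–26.

Gruber, S. and van der Laan, M. J. (2012). Targeted minimum loss based estimator that outperforms a given estimator. *International Journal of Biostatistics* 8(1).

Han, P. (2016). Intrinsic efficiency and multiple robustness in longitudinal studies with drop-out. *Biometrika* 103, 683–700.

Kallus, N. and Mao, X. (2020). On the role of surrogates in the efficient estimation of treatment effects with limited outcome data. arXiv:2003.12408.

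Li, K., Chen, X. and Wu, Z. (2026). Longitudinal prediction-powered inference. arXiv:2612.15781.

Luedtke, A. R., Sofrygin, O., van der Laan, M. J. and Carone, M. (2017). Sequential double robustness in right-censored longitudinal models. arXiv:1705.02459.

Lyu, L. and Liu, M. (2023). Improve efficiency of doubly robust estimator when propensity score is misspecified. *Statistica Sinica* preprint, doi:10.5705/ss.202023.0029.

Molina, J., Rotnitzky, A., Sued, M. and Robins, J. M. (2017). Multiple robustness in factorized likelihood models. *Biometrika* 104, 561–581.

Robins, J. M. and Gill, R. D. (1997). Non-response models for the analysis of non-monotone ignorable missing data. *Statistics in Medicine* 16, 39–56.

Robins, J. M. and Ritov, Y. (1997). Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. *Statistics in Medicine* 16, 285–319.

Robins, J. M. and Rotnitzky, A. (1995). Semiparametric efficiency in multivariate regression models with missing data. *Journal of the American Statistical Association* 90, 122–129.

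Robins, J. M. and Rotnitzky, A. (2001). Comment on "Inference for semiparametric models: some questions and an answer". *Statistica Sinica* 11, 920–936.

Robins, J. M., Rotnitzky, A. and Zhao, L. P. (1994). Estimation of regression coefficients when some regressors are not always observed. *Journal of the American Statistical Association* 89, 846–866.

Robins, J. M., Tchetgen Tchetgen, E., Li, L. and van der Vaart, A. (2009). Semiparametric minimax rates. *Electronic Journal of Statistics* 3, 1305–1321.

Rotnitzky, A., Lei, Q., Sued, M. and Robins, J. M. (2012). Improved double-robust estimation in missing data and causal inference models. *Biometrika* 99, 439–456.

Rotnitzky, A., Robins, J. M. and Babino, L. (2017). On the multiply robust estimation of the mean of the g-functional. arXiv:1705.08582.

Rubin, D. B. and van der Laan, M. J. (2008). Empirical efficiency maximization: improved locally efficient covariate adjustment in randomized experiments and survival analysis. *International Journal of Biostatistics* 4(1).

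Shah, R. D. and Peters, J. (2020). The hardness of conditional independence testing and the generalised covariance measure. *Annals of Statistics* 48, 1514–1538.

Sun, B. and Tchetgen Tchetgen, E. J. (2018). On inverse probability weighting for nonmonotone missing at random data. *Journal of the American Statistical Association* 113, 369–379.

Tan, Z. (2010). Bounded, efficient and doubly robust estimation with inverse weighting. *Biometrika* 97, 661–682.

Tsiatis, A. A., Davidian, M. and Cao, W. (2011). Improved doubly robust estimation when data are monotonely coarsened, with application to longitudinal studies with dropout. *Biometrics* 67, 536–545.

van der Laan, M. J. and Gruber, S. (2012). Targeted minimum loss based estimation of causal effects of multiple time point interventions. *International Journal of Biostatistics* 8(1).

van der Laan, M. J. and Robins, J. M. (2003). *Unified Methods for Censored Longitudinal Data and Causality*. Springer.

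van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.

Wang, B. and Du, Y. (2021). Improving the mixed model for repeated measures to robustly increase precision in randomized trials. arXiv preprint.
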